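\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{df*}{Definition}
\newtheorem*{ex*}{Example}

\newcommand\C{{\mathbb C}}
\newcommand\D{{\mathbb D}}
\newcommand\F{{\mathbb F}}
\newcommand\HH{{\mathbb H}}
\newcommand\Q{{\mathbb Q}}
\newcommand\U{{\mathbb U}}
\newcommand\Z{{\mathbb Z}}
\newcommand\cF{{\mathcal F}}
\newcommand\cM{{\mathcal M}}
\newcommand\sharpP{\textup{\#P}}

\title{Counting bases of matroids representable over several fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
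The bases of a regular matroid can be counted with a determinant, whereas
counting the bases of a matroid represented over any one field is \sharpP-hard.
We settle all of the intermediate cases. For an arbitrary nonempty set $\cF$ of
fields, we show that either every matroid representable over all fields in
$\cF$ is a sixth-root-of-unity matroid, in which case bases can be counted in
polynomial time from a rank oracle, or else the problem is \sharpP-hard even
when a representation over each field is supplied.

In particular, we obtain the following results:
\begin{enumerate}
\item Counting the bases of a dyadic matroid is \sharpP-hard, which answers a
question of Pendavingh. This remains true for planar signed graphs.
\item Computing the volume of a zonotope is \sharpP-hard for integer matrices
whose subdeterminants have absolute value at most $2$.
\item For every $\cF$ and every algebraic point of the Tutte plane, we
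determine the complexity of evaluating the Tutte polynomial. This extends
theorems of Jaeger--Vertigan--Welsh and of Vertigan.
\end{enumerate}
\end{abstract}

\maketitle

\begin{small}\tableofcontents\end{small}

\section*{Introduction}

Kirchhoff's matrix-tree theorem expresses the number of spanning trees of a
graph as a determinant. Its proof by the Cauchy--Binet formula applies to every
complex matrix whose nonzero maximal minors have absolute value $1$. It
therefore counts the bases of regular matroids and, more generally, of
sixth-root-of-unity matroids; cf.\ \cite{Lyons03} and \cite{PvZ13}, where the
formula is also extended to the quaternions.

For many other classes of matroids, exact counting is intractable. This was
shown by Colbourn, Provan and Vertigan for transversal matroids \cite{CPV95}
and by Gim\'enez and Noy for bicircular matroids \cite{GN06}. Vertigan found
that the same is true for the matroids representable over any fixed field.
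Snook published a proof for infinite fields \cite{Snook12}, and a proof for all
fields appears in the work of Knapp and Noble \cite[Thm.\ 50]{KN23}.

Between the regular matroids and the matroids over a single field lie the
classes defined by representability over \emph{several} fields. They include
the dyadic and near-regular matroids of Whittle \cite{Whittle97} and the golden
ratio matroids of Vertigan (cf.\ \cite{PvZ10}). These classes resemble the
regular matroids in important ways. For instance, a simple dyadic matroid has
at most quadratically many elements in its rank, while the growth is
exponential over a finite field. Pointing to this resemblance, Pendavingh
\cite{Pendavingh14} asked for the complexity of counting the bases of a dyadic
matroid.

We answer this question together with its analogue for every other set of
fields. The outcome is that the sixth-root-of-unity matroids mark the exact
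limit of tractability among these classes.

\subsection*{The counting problem}

A \emph{partial field} is a set $P=P^\times\cup\{0\}$, where $P^\times$ is a
group of units of a nonzero commutative ring $R$ and $-1\in P^\times$. All sums
are taken in $R$. A \emph{$P$-matrix} is an $r\times E$ matrix over $R$ whose
$r\times r$ minors lie in $P$ and are not all zero. The column sets of its
nonzero maximal minors are the bases of a matroid on $E$, which the matrix is
said to \emph{represent}.

\begin{ex*}\
\begin{enumerate}
\item The \emph{dyadic partial field} is $\D=\{0\}\cup\{\pm2^k\mid k\in\Z\}$.
\item The \emph{hexagonal partial field} is $\HH=\{0\}\cup\Z[\zeta]^\times$,
where $\zeta=e^{2\pi i/6}$. Its nonzero elements are the sixth roots of unity.
\item A nonempty set $\cF$ of fields defines a partial field $P_\cF$ with
$R=\prod_{K\in\cF}K$ and $P_\cF^\times=R^\times$. A $P_\cF$-matrix is a family
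of representations of one matroid, with one representation over each
$K\in\cF$.
\end{enumerate}
\end{ex*}

A matroid is \emph{dyadic} or \emph{hexagonal} if it is representable over $\D$
or $\HH$, respectively; hexagonal is thus another word for
sixth-root-of-unity. We write $\cM(\cF)$ for the class of matroids that are
representable over every field in $\cF$.

When we say that a problem about $P$-matrices is \emph{\sharpP-hard}, we mean
that it is hard under polynomial-time Turing reductions, already for matrices
whose entries lie in some fixed finite subset of $R$. The statement is
therefore meaningful for every $P$.

\subsection*{The dichotomy}

We call $\cF$ \emph{mixed} if it contains a field of characteristic $2$ and a
field of characteristic different from $2$. Our main result is the following.

\begin{thmA}\label{thmA}
Let $\cF$ be a nonempty set of fields.
\begin{enumerate}
\item If $\cF$ is mixed and contains $\F_2$ or $\F_3$, then every matroid in
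$\cM(\cF)$ is hexagonal, and its number of bases can be computed in polynomial
time from a rank oracle.
\item In all other cases, counting the bases of the matroid of a
$P_\cF$-matrix is \sharpP-hard.
\end{enumerate}
\end{thmA}

Thus the problem is hard for dyadic matroids, for golden ratio matroids, and
even for the matroids that are representable over every field with at least
four elements.

\subsection*{The hard side}

All of the hard cases have a common cause.

\begin{df*}
A \emph{four-term relation} in a partial field $P$ is a tuple
$(u_1,\dotsc,u_4)$ of elements of $P^\times$ such that $u_1+u_2+u_3+u_4=0$ and
$u_i+u_j\in P$ for all $i\neq j$.
\end{df*}

\begin{thmA}\label{thmB}
If a partial field $P$ has a four-term relation, then counting the bases of the
matroid of a $P$-matrix is \sharpP-hard.
\end{thmA}

Up to parallel elements, the matroids used in the proof are graphic matroids
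with one additional element. We superimpose on a given graph a complete graph
whose edge weights are chosen so that the weighted number of spanning trees
vanishes. What survives the cancellation is a sum over forests from which the
number of perfect matchings can be recovered.

\subsection*{The tractable side}

The matrix-tree theorem requires an $\HH$-matrix, and the input need not be
one. The next result removes this obstacle.

\begin{thmA}\label{thmC}
There is a polynomial-time algorithm that, given a rank oracle for a hexagonal
matroid $M$, computes an $\HH$-matrix representing $M$ and the number of bases
of $M$.
\end{thmA}

Here we use the structure theorem of Baker and Lorscheid \cite{BL25} for
foundations of matroids, together with Kahn's theorem on quaternary
representations \cite{Kahn88}. They tell us which partial fields represent only
hexagonal matroids, and they bound the number of partial solutions that the
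algorithm has to keep.

\subsection*{Applications}

For dyadic matroids, hardness persists under two quite different restrictions.
The following summarizes Theorems \ref{thm: zonotopes} and \ref{thm: planar}.

\begin{thmA}\label{thmD}
The following problems are \sharpP-hard.
\begin{enumerate}
\item Given an integer matrix whose subdeterminants lie in
$\{0,\pm1,\pm2\}$, compute the volume of the zonotope spanned by its columns.
\item Given a planar signed graph, count the bases of its frame matroid.
\end{enumerate}
\end{thmA}

For arbitrary integer matrices, part (1) is due to Dyer, Gritzmann and Hufnagel
\cite{DGH98}. Part (2) is proved by a separate reduction. It shows that not
even a linear growth rate makes a minor-closed class of dyadic matroids
tractable.

The number of bases is the value $T_M(1,1)$ of the Tutte polynomial. The
complexity of the other evaluations was determined by Jaeger, Vertigan and
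Welsh for graphs \cite{JVW90}, and was studied by Vertigan for the matroids
over one field \cite{Vertigan98}. We complete the picture for every set of
fields. Let $j=e^{2\pi i/3}$.

\begin{thmA}\label{thmE}
Let $\cF$ be a nonempty set of fields and let $x$ and $y$ be algebraic numbers.
The value $T_M(x,y)$ can be computed in polynomial time from a $P_\cF$-matrix
for $M$ in the following cases:
\begin{enumerate}
\item $(x-1)(y-1)=1$;
\item $(x,y)\in\{(0,-1),(-1,0),(i,-i),(-i,i)\}$ and all matroids in $\cM(\cF)$
are binary;
\item $(x,y)\in\{(j,j^2),(j^2,j)\}$ and all matroids in $\cM(\cF)$ are ternary;
\item $(x,y)=(-1,-1)$ and all matroids in $\cM(\cF)$ are quaternary;
\item $(x,y)=(1,1)$ and all matroids in $\cM(\cF)$ are hexagonal.
\end{enumerate}
In every other case the problem is \sharpP-hard.
\end{thmA}

\subsection*{Content overview}

Section \ref{section: background} collects the facts about weighted counting
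and about foundations that we need. In section \ref{section: four-term}, we
prove Theorem \ref{thmB}, and in section \ref{section: hexagonal}, we prove
Theorem \ref{thmC}. Section \ref{section: dichotomy} combines the two into
Theorem \ref{thmA}. Theorems \ref{thmD} and \ref{thmE} are derived in section
\ref{section: applications}.

\section{Background}\label{section: background}

\subsection{Notation}

Our reference for matroid theory is \cite{Oxley11}. We write $b(M)$ for the
number of bases of $M$ and $U^r_n$ for the uniform matroid of rank $r$ on $n$
elements. The Fano and non-Fano matroids are $F_7$ and $F_7^-$. If $h$ is a
function on a finite set $X$, then $h(X)$ is the sum of its values. The
conjugate transpose of a complex matrix $C$ is $C^*$.

The class of matroids representable over a partial field is closed under
minors, duals, direct sums and $2$-sums, and these operations are carried out
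on matrices in the usual way \cite{SW96}. Two $P$-matrices $C$ and $C'$ are
\emph{rescaling equivalent} if $C'=gCD$, where $\det g\in P^\times$ and $D$ is
a diagonal matrix with diagonal entries in $P^\times$.

\subsection{Weighted counting}

Given weights $w_e$ on the elements of a matroid, the \emph{weight} of a subset
is the product of the weights of its elements. We will use negative weights,
which is justified by the following standard interpolation argument; cf.\
\cite{JVW90}.

\begin{lemma}\label{lemma: interpolation}
Fix $s\geq1$. Let $C$ be a $P$-matrix whose columns are partitioned into
classes $E_1,\dotsc,E_s$. Then the polynomial
\[
 \sum_{B\textup{ basis}}\ \prod_{k=1}^s w_k^{|B\cap E_k|}
\]
can be computed in polynomial time with an oracle that counts bases for
matrices obtained from $C$ by repeating columns.
\end{lemma}

\begin{proof}
The value of the polynomial at a tuple of positive integers is the number of
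bases after each column in $E_k$ has been replaced by $w_k$ copies. If $r$ is
the rank, then the values on $\{1,\dotsc,r+1\}^s$ determine the coefficients.
\end{proof}

\subsection{Foundations}

Partial fields belong to the larger category of \emph{pastures}, whose
morphisms are the multiplicative maps that preserve $0$, $1$ and all relations
$a+b+c=0$. This category has a coproduct, denoted by $\otimes$. We refer to
\cite{BL25} for the definitions. A morphism from the \emph{near-regular partial
field} $\U$ to $P$ is the same as a pair $a,b\in P^\times$ with $a+b=1$.
Reduction modulo $\sqrt{-3}$ and modulo $2$ defines morphisms
\[
 \pi:\HH\longrightarrow\F_3 \qquad\text{and}\qquad \HH\longrightarrow\F_4 .
\]
We also write $\pi$ for the ring homomorphism $\Z[\zeta]\to\F_3$, which sends
$\zeta$ to $-1$.

\begin{thm}[{Baker--Lorscheid \cite[section 4.1 and Thm.\ B]{BL25}}]
\label{thm: foundation}
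Every matroid $M$ has a \emph{foundation} $F_M$, which is a pasture with the
following properties.
\begin{enumerate}
\item For a partial field $P$, the rescaling classes of $P$-matrices
representing $M$ correspond bijectively, and functorially in $P$, to the
morphisms $F_M\to P$.
\item If $M$ has no minor isomorphic to $U^2_5$ or $U^3_5$, then $F_M$ is a
finite tensor product of copies of $\U$, $\D$, $\HH$, $\F_3$ and $\F_2$.
\end{enumerate}
\end{thm}

We record two consequences, both of which go back in substance to Whittle
\cite{Whittle97} and Kahn \cite{Kahn88}.

\begin{cor}\label{cor: hexagonal}\
\begin{enumerate}
\item Let $P$ be a partial field such that $1+1\notin P$ and such that $U^2_5$
is not representable over $P$. Then every matroid representable over $P$ is
hexagonal.
\item An $\HH$-matrix representing a $3$-connected matroid is unique up to
rescaling equivalence and complex conjugation.
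\end{enumerate}
\end{cor}

\begin{proof}
Let $M$ be representable over $P$ as in (1). Then $M$ has no minor $U^2_5$ and,
by duality, no minor $U^3_5$. Every tensor factor of $F_M$ maps to $P$. A
morphism from $\F_2$, $\F_3$ or $\D$ to $P$ would force $1+1\in P$, so all
factors are $\U$ or $\HH$. Both map to $\HH$, which proves (1).

This argument applies to $P=\HH$, since $U^2_5$ is not ternary. A morphism from
$\U$ or $\HH$ to $\HH$ is determined by the image of one generator. This image
is $\zeta$ or $\zeta^{-1}$, and these elements remain distinct in $\F_4$. Thus
rescaling classes over $\HH$ inject into rescaling classes over $\F_4$, and
complex conjugation corresponds to the Frobenius automorphism. By
\cite{Kahn88}, a $3$-connected matroid has at most one representation over
$\F_4$ up to rescaling and this automorphism. This proves (2).
\end{proof}

\section{Four-term relations}\label{section: four-term}

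In this section, we prove Theorem \ref{thmB}. We fix a partial field $P$, a set
$T$ with four elements, and a four-term relation $u=(u_t)_{t\in T}$ in $P$.
Note that $u(I)\in P$ for every $I\subset T$, and that $u(T-I)=-u(I)$.

\subsection{A graphic matroid with one more element}

Let $G$ be a connected graph, possibly with parallel edges, whose vertex set
contains $T$ and a further vertex $o$. Extend $u$ by zero to all vertices. Let
$C(G,u)$ be the matrix obtained from the signed incidence matrix of $G$ by
appending the column $u$ and deleting the row $o$.

\begin{lemma}\label{lemma: bases}
The matrix $C(G,u)$ is a $P$-matrix. For a set $S$ of edges, $S\cup\{u\}$ is a
basis if and only if $S$ is a spanning forest with two components whose vertex
sets $X$ and $X'$ satisfy $u(X)=-u(X')\neq0$.
\end{lemma}

\begin{proof}
The maximal minors that avoid $u$ lie in $\{0,\pm1\}$. A maximal minor on
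$S\cup\{u\}$ vanishes if $S$ contains a cycle. Otherwise $S$ is a spanning
forest with two components. Let $X$ be the one that does not contain $o$. The
sum of the rows indexed by $X$ vanishes on $S$ and has the entry $u(X)$ in the
last column. Replacing one of these rows by the sum and expanding along it
shows that the minor is $\pm u(X)$, which lies in $P$.
\end{proof}

\subsection{Forests in a weighted complete graph}

The following identity is in the spirit of the classical identities of Abel
and Hurwitz. It rests on the weighted form of Cayley's formula (cf.\
\cite{Moon70}): if each edge $ab$ of the complete graph on a set $X$ has weight
$h_ah_b$, then the spanning trees have total weight
\begin{equation}\label{eq: Cayley}
 h(X)^{|X|-2}\prod_{a\in X}h_a .
\end{equation}

\begin{lemma}\label{lemma: complete graph}
Let $h$ be a function from $T\sqcup\{1,\dotsc,m\}$ to a commutative ring whose
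values sum to $0$ and such that $h_t=1$ for $t\in T$. Give each edge $ab$ of
the complete graph on this set the weight $h_ah_b$. Let $I$ be a nonempty
proper subset of $T$. Then the spanning forests with two components, one of
which meets $T$ in $I$, have total weight
\[
 (-1)^{|I|}\,m!\,h_1^2\dotsm h_m^2 .
\]
\end{lemma}

\begin{proof}
The two components have vertex sets $X=I\cup Y$, for some
$Y\subset\{1,\dotsc,m\}$, and its complement $X'$. We have $h(X')=-h(X)$ and
$|X|+|X'|=m+4$. If $X$ or $X'$ is a singleton, then its element lies in $T$, so
that $h(X)=\pm1$ and \eqref{eq: Cayley} remains valid. The forests with a given
$Y$ therefore have total weight
\[
 h(X)^{|X|-2}\,h(X')^{|X'|-2}\,h_1\dotsm h_m
 \ = \ (-1)^{|I|+m-|Y|}\,\big(|I|+h(Y)\big)^m\,h_1\dotsm h_m .
\]
The sum $\sum_Y(-1)^{m-|Y|}(|I|+h(Y))^m$ is the $m$-fold finite difference of a
monic polynomial of degree $m$, taken with steps $h_1,\dotsc,h_m$. It is thus
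equal to $m!\,h_1\dotsm h_m$.
\end{proof}

\subsection{The reduction}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\Gamma$ be a graph whose vertex set $V$ has $n=2\ell$ elements. We will
compute its number of perfect matchings, which is \sharpP-hard by Valiant's
theorem \cite{Valiant79}.

Let $\Gamma^+$ be obtained from $\Gamma$ by adding a vertex $o$ and an edge
$ov$ for each $v\in V$. Let $G$ be the edge-disjoint union of $\Gamma^+$ with
the complete graph $K$ on $V\sqcup\{o\}\sqcup T$. For indeterminates $p$, $s$
and $z$, put
\[
 h_t=1\quad(t\in T),\qquad h_v=z\quad(v\in V),\qquad h_o=-4-nz,
\]
so that the values of $h$ sum to $0$. We give the edges of $\Gamma$ the weight
$p$, the other edges of $\Gamma^+$ the weight $s$, each edge $ab$ of $K$ the
weight $h_ah_b$, and the column $u$ the weight $1$.

Let $\beta(p,s,z)$ be the total weight of the bases of $C(G,u)$ that contain
$u$. The edges of $G$ fall into seven classes of equal weight, and we let $u$
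form an eighth class. By Lemmas \ref{lemma: interpolation} and
\ref{lemma: bases}, an oracle for counting bases of $P$-matrices lets us
compute $\beta$ in polynomial time. Only the entries $0$, $\pm1$ and $u_t$
occur in the queries.

We evaluate $\beta$ by fixing the set $F$ of edges of $\Gamma^+$ in the basis.
This is a spanning forest of $\Gamma^+$. Let $Q_0,\dotsc,Q_k$ be the vertex
sets of its components, where $o\in Q_0$. Contract each $Q_i$ to a vertex,
discard loops, and merge parallel edges by adding their weights. This turns $K$
into a weighted complete graph as in Lemma \ref{lemma: complete graph}, with
$m=k+1$ and vertex weights $h(Q_0),\dotsc,h(Q_k)$. Hence the ways to complete
$F\cup\{u\}$ to a basis by edges of $K$ have total weight
\begin{equation}\label{eq: completion}
 \kappa\,(k+1)!\,\prod_{i=0}^k h(Q_i)^2 ,
\end{equation}
where $\kappa$ is the sum of $(-1)^{|I|}$ over the unordered partitions
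$\{I,T-I\}$ with $u(I)\neq0$. All four partitions with a singleton part
contribute $-1$, and at most three other partitions contribute $+1$. Thus
$\kappa\neq0$.

We have $h(Q_i)=z|Q_i|$ for $i\geq1$ and
$h(Q_0)=-4-z(|Q_1|+\dotsb+|Q_k|)$. The coefficient of $z^{2k}$ in
\eqref{eq: completion} is therefore $16\kappa\,(k+1)!\prod_{i\geq1}|Q_i|^2$. A
forest $F$ of weight $p^\ell s^{\ell-k}$ has $n-k$ edges, and hence $k+1$
components. It follows that for $0\leq k\leq\ell$, the coefficient of
$p^\ell s^{\ell-k}z^{2k}$ in $\beta$ is $16\kappa\,(k+1)!\,N_k$, where
\[
 N_k \ = \sum_{F\text{ of weight }p^\ell s^{\ell-k}}\ \prod_{i=1}^k|Q_i|^2 .
\]
So we can compute $N_0,\dotsc,N_\ell$.

The forests in these sums arise from a spanning forest $F'$ of $\Gamma$ with
$\ell$ edges by making a choice for each component $Q$ of $F'$: either it is
joined to $o$, in one of $|Q|$ ways, or it becomes one of $Q_1,\dotsc,Q_k$.
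Therefore
\[
 \sum_{k=0}^\ell(-1)^kN_k \ = \ \sum_{F'}\ \prod_{Q}\big(|Q|-|Q|^2\big).
\]
The product vanishes if $F'$ has an isolated vertex. Since $F'$ has $\ell$
components on $2\ell$ vertices, it is otherwise a perfect matching, and the
product is $(-2)^\ell$. Dividing by $(-2)^\ell$ gives the number of perfect
matchings of $\Gamma$.
\end{proof}

\section{Hexagonal matroids}\label{section: hexagonal}

In this section, we prove Theorem \ref{thmC}. The algorithm first finds a
ternary representation and then lifts it to $\Z[\zeta]$ one entry at a time.

\subsection{Ternary representations}\label{subsection: ternary}

We recall the signing procedure of Camion \cite{Camion63}, in the form in which
it applies to ternary matroids. Let $[\,I\mid A\,]$ be a representation of $M$
over $\F_3$. The \emph{support graph} of $A$ is the bipartite graph on its rows
and columns whose edges are the nonzero entries. It can be read off from a rank
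oracle, and it is connected if and only if $M$ is connected.

Suppose that the entries of $A$ are known on a set $D$ of edges that contains a
maximal forest of the support graph. Choose an edge outside $D$ whose ends are
as close as possible in $D$. Together with a shortest path in $D$, it forms a
cycle without chords. The determinant of the corresponding square submatrix
has exactly two nonzero terms, each equal to $\pm1$. The oracle tells us
whether they cancel, and this determines the new entry. Repeating this step
determines $A$ in polynomial time.

Since the entries on a forest can be scaled to $1$, the procedure constructs a
ternary representation of any ternary matroid. It also shows that this
representation is unique up to rescaling, which is a theorem of Brylawski and
Lucas; cf.\ \cite{Oxley11}.

\subsection{Lifts of minimal determinant}

The correct lifts of a ternary matrix can be told apart from the incorrect ones
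by an extremal property.

\begin{lemma}\label{lemma: minimal}
Let $M$ be a matroid of rank $r$ on $E$, and let $C$ be an $r\times E$ matrix
over $\Z[\zeta]$ such that $\pi(C)$ represents $M$. Then
$\det(CC^*)\geq b(M)$, with equality if and only if $C$ is an $\HH$-matrix
representing $M$.
\end{lemma}

\begin{proof}
By the Cauchy--Binet formula, $\det(CC^*)=\sum_B|\det C_B|^2$, where $B$ runs
through the $r$-subsets of $E$. If $B$ is a basis of $M$, then $\det C_B$ is a
nonzero element of $\Z[\zeta]$. Its absolute value is then at least $1$, with
equality exactly for the sixth roots of unity. The remaining terms are
nonnegative, and equality requires that they vanish.
\end{proof}

\subsection{Adding one element}

\begin{lemma}\label{lemma: two extensions}
Let $M$ be a matroid and $e$ an element that is neither a loop nor a coloop.
Assume that $M\backslash e$ is connected and represented by an $\HH$-matrix
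$C$. Then, up to scalar multiples, there are at most two columns $y$ such that
$[\,C\mid y\,]$ is an $\HH$-matrix representing $M$.
\end{lemma}

\begin{proof}
We use induction on the number of elements. Let $r$ be the rank of $M$, and
note that $M$ is connected.

Assume first that $M$ is $3$-connected. By Corollary \ref{cor: hexagonal}, it
has at most two rescaling classes over $\HH$. If $[\,C\mid y\,]$ and
$[\,C\mid y'\,]$ lie in the same class, then some $g\in\mathrm{GL}_r(\C)$ has
every column of $C$ as an eigenvector and maps $y$ to a multiple of $y'$. The
columns with a given eigenvalue form a separator of $M\backslash e$. Thus $g$
is a scalar, and $y'$ is a multiple of $y$.

Otherwise $M$ has a $2$-separation $(X,Y)$, say with $e\in X$. Since
$M\backslash e$ is connected of rank $r$, we have
\[
 r+1 \ \leq \ r(X-e)+r(Y) \ \leq \ r(X)+r(Y) \ = \ r+1 .
\]
Hence every admissible column $y$ lies in the span $W$ of the columns of $C$
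indexed by $X-e$.

Write $M$ as a $2$-sum along $(X,Y)$. The part that contains $X$ can be
realized as a minor $N=(M/J)|(X\cup\{d\})$ with $d\in Y$ and $J\subset Y-d$.
Since $N|X=M|X$, the projection that contracts $J$ is injective on $W$. So $y$
is determined by its image, and this image extends a fixed $\HH$-matrix for
$N\backslash e$ to an $\HH$-matrix for $N$. The element $e$ is neither a loop
nor a coloop of $N$. Moreover $N\backslash e$ is connected, because a separator
of $N\backslash e$ that avoids $d$ is a separator of $M\backslash e$. The claim
follows from the inductive hypothesis for $N$.
\end{proof}

\begin{prop}\label{prop: extension}
Let $M$ be a connected hexagonal matroid with at least five elements such that
$M\backslash e$ is $3$-connected. Given a rank oracle for $M$ and an
$\HH$-matrix for $M\backslash e$, one can compute an $\HH$-matrix for $M$ in
polynomial time.
\end{prop}

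\begin{proof}
Bring the given matrix into the form $[\,I\mid A\,]$. By Corollary
\ref{cor: hexagonal}, any $\HH$-matrix for $M$ can be rescaled, and conjugated
if necessary, so that it becomes $[\,I\mid A\mid y\,]$ for some column $y$. We
have to find such a column.

The support graph of $A$ is connected, and the oracle gives the support of $y$.
We can therefore order the rows $x_1,\dotsc,x_r$ so that $y_1\neq0$ and so that
every $x_k$ with $k\geq2$ has a common neighbour with an earlier row in the
support graph of $A$. We normalize $y_1=1$. The procedure of section
\ref{subsection: ternary} then computes $\bar y=\pi(y)$ from $\pi(A)$.

Let $A_k$ consist of the first $k$ rows of $A$, with zero columns removed. Let
$M_k$ be the matroid obtained from $M/\{x_{k+1},\dotsc,x_r\}$ by deleting
loops. Define $L_k$ as the set of all $w\in\HH^k$ such that $w_1=1$,
$\pi(w)=(\bar y_1,\dotsc,\bar y_k)$, and $[\,I\mid A_k\mid w\,]$ is an
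$\HH$-matrix representing $M_k$. The set $L_k$ contains $(y_1,\dotsc,y_k)$. By
the choice of the ordering, $M_k\backslash e$ is connected, and $e$ is neither
a loop nor a coloop of $M_k$. Thus $1\leq|L_k|\leq2$ by Lemma
\ref{lemma: two extensions}.

We have $L_1=\{(1)\}$, and every member of $L_{k+1}$ truncates to a member of
$L_k$. Each member of $L_k$ has at most three extensions to $\HH^{k+1}$ with
the correct reduction. This gives at most six candidates, at least one of which
lies in $L_{k+1}$. By Lemma \ref{lemma: minimal}, the members of $L_{k+1}$ are
exactly the candidates $w$ for which $\det(I+A_{k+1}A_{k+1}^*+ww^*)$ is
smallest. We compute $L_2,\dotsc,L_r$ in this way and return a member of $L_r$.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem \ref{thmC}]
We begin by computing a ternary matrix for $M$, which replaces the oracle from
now on. A $1$- or $2$-separation can be found in polynomial time, if there is
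one, by matroid intersection; cf.\ \cite{BC95}. We can thus decompose $M$ by
direct sums and $2$-sums into linearly many $3$-connected matroids. These are
isomorphic to minors of $M$, and $\HH$-matrices for them can be assembled into
an $\HH$-matrix for $M$. So we may assume that $M$ is $3$-connected.

If $M$ has at most six elements, we use exhaustive search. If $M$ is a wheel or
a whirl of rank at least $4$, then its spokes are the elements that lie in two
triangles. They form a basis, for which the support graph is a single cycle. We
put the entry $1$ on all edges but one, and choose the last entry in
$\HH^\times$ so that $\det A$ is zero for a wheel and a sixth root of unity for
a whirl.

In the remaining cases, Tutte's wheels and whirls theorem
\cite[Thm.\ 8.8.4]{Oxley11} provides an element $e$ such that $M\backslash e$
or $M/e$ is $3$-connected. We find it by testing all elements, and we treat
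this minor recursively. Then we apply Proposition \ref{prop: extension} to $M$
or to its dual. Each step makes only one recursive call, so the running time is
polynomial.

Once we have an $\HH$-matrix $C$ for $M$, Lemma \ref{lemma: minimal} gives
$b(M)=\det(CC^*)$.
\end{proof}

\section{The dichotomy theorem}\label{section: dichotomy}

It remains to check that every set of fields is covered by one of the two
preceding sections.

\begin{proof}[Proof of Theorem \ref{thmA}]
The element $1+1$ of $\prod_{K\in\cF}K$ lies in $P_\cF$ if and only if it is
zero in every field or nonzero in every field, i.e.\ if and only if $\cF$ is
not mixed.

Suppose that $\cF$ is mixed and contains $\F_2$ or $\F_3$. Then $U^2_5$ is not
representable over $P_\cF$. By Corollary \ref{cor: hexagonal}, every matroid in
$\cM(\cF)$ is hexagonal, and Theorem \ref{thmC} applies.

If $\cF$ is not mixed, then $(1,1,-1,-1)$ is a four-term relation in $P_\cF$.
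If every field in $\cF$ has at least four elements, choose $a=(a_K)$ with
$a_K\notin\{0,1,-1\}$ for all $K$. Then $(1,-1,a,-a)$ is a four-term relation.
In both cases Theorem \ref{thmB} applies.
\end{proof}

The same argument settles a further family of partial fields.

\begin{cor}\label{cor: partial fields}
Let $P$ be a partial field over which $U^2_5$ is not representable. If
$1+1\in P$, then counting bases is \sharpP-hard for $P$-matrices. If
$1+1\notin P$, then the bases of a matroid representable over $P$ can be
counted in polynomial time from a rank oracle.
\end{cor}

\begin{proof}
In the first case, apply Theorem \ref{thmB} to $(1,1,-1,-1)$. In the second
case, apply Corollary \ref{cor: hexagonal} and Theorem \ref{thmC}.
\end{proof}

The case $P=\D$ answers Pendavingh's question.

\begin{rem}
We do not obtain a dichotomy for all partial fields. Our results say nothing
about a partial field that represents $U^2_5$ and has no four-term relation.
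The proof of Theorem \ref{thmA} shows that no $P_\cF$ is of this kind.
\end{rem}

\section{Applications}\label{section: applications}

\subsection{Volumes of zonotopes}

The zonotope $\sum_e[0,1]c_e$ spanned by the columns $c_e$ of an integer matrix
$C$ has volume $\sum_B|\det C_B|$. For a totally unimodular matrix, this is
$\det(CC^*)$. Allowing the subdeterminants $\pm2$ already makes the problem
hard.

\begin{thm}\label{thm: zonotopes}
For integer matrices whose subdeterminants lie in $\{0,\pm1,\pm2\}$, both the
number of bases and the volume of the zonotope are \sharpP-hard to compute.
\end{thm}

\begin{proof}
Consider the proof of Theorem \ref{thmB} for $u=(1,1,-1,-1)$. The column $u$ is
the sum of two signed incidence vectors, and signed incidence matrices are
totally unimodular. So all subdeterminants of the matrices $C$ in that proof
lie in $\{0,\pm1,\pm2\}$, which gives the first claim.

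Let $n_k$ be the number of maximal minors of $C$ with absolute value $k$. Then
the volume is $n_1+2n_2$ and $\det(CC^*)=n_1+4n_2$. These two numbers determine
the number $n_1+n_2$ of bases.
\end{proof}

\subsection{Planar signed graphs}

A signed graph with vertex set $V$ may have positive edges, negative edges and
half-edges. We identify the vertices with the unit vectors of $\Q^V$. The
\emph{frame matroid} of the signed graph is represented by the vectors $a-b$
for its positive edges $ab$, $a+b$ for its negative edges $ab$, and $a$ for its
half-edges at $a$. It is dyadic. Zaslavsky's matrix-tree theorem
\cite{Zaslavsky82} computes the sum over all bases of $4^c$, where $c$ is the
number of cycles in the basis. We show that removing this weight makes the
problem hard.

\begin{thm}\label{thm: planar}
Counting the bases of the frame matroid of a planar signed graph is
\sharpP-hard.
\end{thm}

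\begin{proof}
Let $\Gamma=(V,E)$ be a simple planar graph. We will count all of its
matchings, which is \sharpP-hard by a theorem of Jerrum \cite{Jerrum87}.

For each edge $e=ab$, introduce a new vertex $c$ and the following set $S_e$ of
eight weighted vectors:
\[
 c\pm a,\ c\pm b\ \text{ of weight }1,\qquad
 a,\ b\ \text{ of weight }-\tfrac14,\qquad
 a\pm b\ \text{ of weight }-\tfrac12 .
\]
We call the first four \emph{outer} and the last four \emph{inner}. For each
$a\in V$, add one further vector $a$ of weight $\lambda$. This defines a planar
signed graph, and it stays planar when edges are repeated. By Lemma
\ref{lemma: interpolation}, we can compute the total weight of its bases as a
polynomial in $\lambda$.

A basis meets $S_e$ in an independent set $B_e$ that contains an outer vector,
since no other vectors involve $c$. The span of such a set meets the plane
$\langle a,b\rangle$ in a subspace $W_e$ of dimension $|B_e|-1$. A choice of
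such sets $B_e$, together with some vectors of weight $\lambda$, is a basis if
and only if $\Q^V$ is the direct sum of the $W_e$ and the lines spanned by
those vectors. Hence we may first add up the weights of all $B_e$ with a given
$W_e$.

If $W_e=0$, then $B_e$ is a single outer vector, and the total weight is $4$.

If $W_e$ is a line, then it is spanned by an inner vector, and $B_e$ consists
of two outer vectors or of one outer vector and this inner vector. Each of
$\langle a\rangle$ and $\langle b\rangle$ arises from one pair of outer
vectors, and each of $\langle a\pm b\rangle$ arises from two. The total weights
are $1-4\cdot\frac14=0$ and $2-4\cdot\frac12=0$, respectively.

If $W_e=\langle a,b\rangle$, then $B_e$ has three elements. Sorting by the
number of outer vectors gives the total weight
\[
 4 \ + \ \Big(2\cdot\big(-\tfrac54\big)+4\cdot(-1)\Big) \ + \
 4\cdot\Big(\tfrac1{16}+\tfrac14+4\cdot\tfrac18\Big) \ = \ \tfrac34 .
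\]

Only the cases $W_e=0$ and $W_e=\langle a,b\rangle$ contribute, and planes of
the latter kind form a direct sum exactly when their edges form a matching. The
total weight of all bases is therefore
\[
 \sum_{\mu}\ 4^{|E|-|\mu|}\,\big(\tfrac34\big)^{|\mu|}\,\lambda^{|V|-2|\mu|},
\]
where $\mu$ runs through the matchings of $\Gamma$. Its coefficients give the
number of matchings of each size.
\end{proof}

\subsection{The Tutte plane}

We call a point \emph{special} if it is one of the eight points listed in parts
(2)--(5) of Theorem \ref{thmE}. We use two known results.
\begin{itemize}
\item If $(x-1)(y-1)=1$, then $T_M(x,y)=x^{|E|}(x-1)^{r(M)-|E|}$. At every
other algebraic point that is not special, evaluating the Tutte polynomial of
a graph is \sharpP-hard \cite{JVW90}.
\item At the points in parts (2), (3) and (4), the Tutte polynomial can be
evaluated in polynomial time from a matrix over $\F_2$, $\F_3$ and $\F_4$,
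respectively \cite{Vertigan98,GLV07,Pendavingh14}.
\end{itemize}

Table \ref{table: cases} divides the sets $\cF$ into six cases. A check mark
means that all matroids in $\cM(\cF)$ have the property in question. Otherwise
the table names a member of $\cM(\cF)$ that does not have it. The check marks
follow from Theorem \ref{thmA} and the morphisms $\HH\to\F_3$, $\HH\to\F_4$ and
$\F_2\to\F_4$. The other entries are standard \cite{Oxley11}.

\begin{table}[htb]
\centering
\caption{The six kinds of sets of fields}
\label{table: cases}
\begin{tabular}{|c|c||c|c|c|c|}
\hline
smallest field size & mixed & binary & ternary & quaternary & hexagonal\\
\hline\hline
$2$ & yes & $\checkmark$ & $\checkmark$ & $\checkmark$ & $\checkmark$\\ \hline
$2$ & no & $\checkmark$ & $F_7$ & $\checkmark$ & $F_7$\\ \hline
$3$ & yes & $U^2_4$ & $\checkmark$ & $\checkmark$ & $\checkmark$\\ \hline
$3$ & no & $U^2_4$ & $\checkmark$ & $F_7^-$ & $F_7^-$\\ \hline
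$4$ & either & $U^2_4$ & $U^2_5$ & $\checkmark$ & $U^2_5$\\ \hline
$\geq5$ & either & $U^2_4$ & $U^2_5$ & $U^2_6$ & $U^2_5$\\ \hline
\end{tabular}
\end{table}

To move away from a special point, we take $2$-sums, as in \cite{JVW90} and
\cite{Vertigan98}. We use the multivariate formulation of \cite{Sokal05}. Fix
$q\neq0$. For a matroid $M$ whose elements carry parameters $y_e$, put
\[
 Z_M \ = \ \sum_{S\subset E}q^{-r(S)}\prod_{e\in S}(y_e-1).
\]
If all $y_e$ equal $y$ and $(x-1)(y-1)=q$, then $Z_M=(x-1)^{-r(M)}T_M(x,y)$.
Parallel elements can be merged by multiplying their parameters.

\begin{lemma}\label{lemma: 2-sum}
Let $d$ be the basepoint of a $2$-sum $M\oplus_2N$. Write
$Z_{N\backslash d}=Z^0+Z^1$, where $Z^1$ is the contribution of the sets that
span $d$, so that $Z_{N/d}=Z^0+qZ^1$. If $Z^0\neq0$, then
$Z_{M\oplus_2N}=Z^0\cdot Z_M$, where $d$ carries the parameter
$y'=Z_{N/d}/Z^0$ in $M$.

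If $N=U^2_{n+1}$ and the elements other than $d$ have parameters
$y_1,\dotsc,y_n$, then
\begin{equation}\label{eq: line}
 y' \ = \ \frac{q-1+y_1\dotsm y_n}{q-n+y_1+\dotsb+y_n},
\end{equation}
and the denominator is $qZ^0$.
\end{lemma}

\begin{proof}
Let $S\subset E(M)-d$ and $S'\subset E(N)-d$. The rank of $S\cup S'$ is
$r(S)+r(S')$ if $S'$ does not span $d$, and $r(S\cup\{d\})+r(S')-1$ if it does.
Summing over $S'$ gives the first claim with $y'-1=qZ^1/Z^0$. For
$N=U^2_{n+1}$, we have $Z^0=1+q^{-1}\sum(y_k-1)$ and
$Z_{N/d}=1+q^{-1}(y_1\dotsm y_n-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}]
Since $\cM(\cF)$ contains all graphic matroids, only the special points need to
be considered. The point $(1,1)$ is settled by Theorem \ref{thmA} and the last
column of Table \ref{table: cases}.

For each check mark in the other three columns, a matrix over the relevant
field is either part of the input, or comes from $\F_2\subset\F_4$, or is the
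reduction of the $\HH$-matrix that Theorem \ref{thmC} computes from the binary
or ternary input. This proves tractability in cases (2)--(4).

Now let $(x,y)\neq(1,1)$ be special and $q=(x-1)(y-1)\in\{2,3,4\}$. Suppose
that $N\in\cM(\cF)$ is connected and that, with all parameters equal to $y$,
Lemma \ref{lemma: 2-sum} gives $Z^0\neq0$ and $y'\neq1$. Let $G$ be a graph
without loops or bridges, and take the $2$-sum with a copy of $N$ at every
edge. We obtain a $P_\cF$-matrix for the result by representing $d$ as a unit
vector and substituting the incidence vector of the edge for it. Its entries
lie in a fixed finite set. The Tutte polynomial of this matroid at $(x,y)$
determines $T_G(x',y')$, where $(x'-1)(y'-1)=q$. It therefore suffices to reach
a point $(x',y')$ that is not special. By complex conjugation, we may omit
$y=-i$ and $y=j^2$.

\emph{The case $q=2$.} Here $U^2_4\in\cM(\cF)$. If $y=i$, then \eqref{eq: line}
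gives $y'=(1-i)/(3i-1)$, which has $|y'|^2=\frac15$. If $y=-1$, it gives
$y'=0$, and if $y=0$, it gives $y'=-1$. In either of these two cases, both
parameters $0$ and $-1$ are available after a $2$-sum. A further copy of
$U^2_4$ with parameters $0,0,-1$ then gives $y'=-\frac12$.

\emph{The case $q=3$ and $y=j$.} For $N=U^2_5$, we get $y'=(2+j)/(4j-1)$, which
has $|y'|^2=\frac17$. For $N=F_7$, the deletion $N\backslash d$ is $M(K_4)$,
with Tutte polynomial
\[
 x^3+3x^2+2x+4xy+2y+3y^2+y^3,
\]
and $N/d$ is a three-point line with every point doubled. We find
\[
 Z_{N\backslash d}=\tfrac19\sqrt{-3},\qquad Z_{N/d}=-\tfrac13\sqrt{-3},\qquad
 Z^0=\tfrac13\sqrt{-3},
\]
and thus $(x',y')=(-\frac12,-1)$.

\emph{The case $q=4$ and $y=-1$.} For $N=U^2_6$, we get $y'=-\frac13$. For
$N=F_7^-$, let $d$ lie on the relaxed line. Then $N\backslash d=M(K_4)$, and
$N/d$ is a four-point line with two points doubled. We find
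$Z_{N\backslash d}=-\frac12$, $Z_{N/d}=\frac14$ and $Z^0=-\frac34$, and again
$y'=-\frac13$.

None of the points reached in this way is special, and the theorem follows.
\end{proof}

\end{document}
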